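\documentclass{article}
\usepackage{amsmath, amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\;\;}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Weber's theorems on K\"ahler manifolds with weakly pseudoconvex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a complete K\"ahler manifold with $l\ge1$ boundary components, all compact and weakly pseudoconvex.
Weber proved that $b^1(K)\ge l-1$, and that $b^1(K)\ge l$ if $K$ has a non-parabolic end.
He also proved that if there is such an end, or if $l\ge2$, then every boundary component is Levi-flat and has positive first Betti number.
We derive these results from the Dirichlet principle, two applications of Stokes' theorem, and the Hopf lemma.
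Only the trace of the Levi form is assumed non-negative, and no uniformity is needed when $l=\infty$.
The same argument bounds all odd Betti numbers of $K$ and all Betti numbers of its boundary components.
\end{abstract}

\section{Introduction}

Weber \cite{W1} showed that weak pseudoconvexity of the boundary restricts the topology of a K\"ahler manifold, compact or not, by way of pluriharmonic functions that are constant on each boundary component.
We give a short proof of his results in every dimension.
The point is that the Dirichlet integral of such a function is a sum of cup products on the boundary, so the topology can be read off directly.

Write $d^c=\sqrt{-1}(\bar\partial-\partial)$, so that $h$ is pluriharmonic when $dd^ch=0$.
A defining function for a boundary component $L$ is a smooth function $f\le0$ near $L$, with $f=0$ and $df\ne0$ on $L$.
The Levi form is the restriction of $dd^cf$ to $TL\cap JTL$; changing $f$ multiplies it by a positive function.
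An end is non-parabolic when it has positive capacity (see Section \ref{SecEnds}).
Our standing hypothesis is this:
\begin{itemize}
\item[$(*)$] $(K^m,J,\omega)$ is a connected K\"ahler manifold-with-boundary of complex dimension $m$, smooth up to the boundary and complete as a metric space, with $n$ non-parabolic ends.
Its boundary components $\{L_i\}_{i=1}^l$ are compact, and their Levi forms have non-negative trace.
Both $l$ and $n$ may be infinite.
\end{itemize}
In \cite{W1} the $L_i$ are required to have plurisubharmonic defining functions, with bounds uniform in $i$, which implies our condition on the trace.
Connectedness and completeness are tacit there; see the last remark below.

The next three statements contain Proposition 1.1 and Theorems 1.2 and 1.3 of \cite{W1}.
The final sentence of each theorem is an addition.
We write $b^p$ and $b^{p,q}$ for the dimensions of the de Rham and Dolbeault groups.

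\begin{proposition} \label{PropMain}
Suppose $(*)$ holds and $l+n\ge2$.
Then for every $i$ there is a non-constant pluriharmonic function $h_i:K\to[0,1]$, smooth up to the boundary, that equals $1$ on $L_i$ and $0$ on the other boundary components.
\end{proposition}

\begin{theorem} \label{ThmManifold}
Suppose $(*)$ holds and $l\ge1$.
Then $b^{1,0}(K)$ and $b^1(K)$ are at least $l-1$, and are at least $l$ if $n\ge1$.
The same bounds hold for $b^3(K),b^5(K),\dots,b^{2m-1}(K)$.
\end{theorem}

\begin{theorem} \label{ThmBoundary}
Suppose $(*)$ holds, $l\ge1$, and $l+n\ge2$.
Then every $L_i$ has a pluriharmonic defining function, hence is Levi-flat, and $b^1(L_i)\ge1$.
In fact $b^p(L_i)\ge1$ for $0\le p\le 2m-1$.
\end{theorem}

The model for the proof is a compact Riemann surface with boundary.
If $h$ is harmonic and equals a constant $c_j$ on each circle $L_j$, then $d^ch$ is closed, and Green's formula reads
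\[
\int_K|dh|^2\;=\;\sum_jc_j\int_{L_j}d^ch .
\]
So $d^ch$ has a non-zero period on the boundary unless $h$ is constant.
In higher dimensions the same formula holds with $d^ch\wedge\omega^{m-1}$ in place of $d^ch$.
It remains to see that $d^ch$ is still closed, and this is the only use of the Levi form.

We record one consequence, proved in \cite{W1} for finite $\pi_1(L)$ and used there to study ALE ends.

\begin{corollary}
Suppose $(*)$ holds and some boundary component $L$ has $b^1(L)=0$.
Then $\partial K=L$, every end is parabolic, and $b^1(K)=0$.
If $K$ is compact then also $b^{2m-1}(K)=0$, and $\chi(K)\ge1$ when $m=2$.
\end{corollary}
\Pf Theorem \ref{ThmBoundary} gives $l=1$ and $n=0$.
If $b^1(K)\ne0$, there is a non-zero homomorphism $\pi_1(K)\to\mathbb{R}$, and it vanishes on the image of $\pi_1(L)$.
The cover belonging to its kernel satisfies $(*)$, and its boundary consists of infinitely many copies of $L$.
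This contradicts Theorem \ref{ThmBoundary}.
For compact $K$ we have $H^{2m-1}(K)\approx H_1(K,L)$ with real coefficients, and this is a quotient of $H_1(K)=0$ because $L$ is connected.
When $m=2$ it follows that $\chi(K)=1+b^2(K)$. \qed

\medskip
{\bf Remark.}
The proof in \cite{W1} changes the metric so that each $L_i$ becomes a complete end.
It then refines the Li--Tam theory \cite{LT} with a notion of distinguishable end, bounds Dirichlet integrals by the Cheng--Yau estimate, and obtains pluriharmonicity from the Bochner formula.
The Betti numbers come from the open mapping theorem, applied on a neighborhood of a boundary component.
None of these steps is needed here.

\medskip
{\bf Remark.}
The method of Proposition \ref{PropPluri}, in which one integrates $(dd^ch)^2\wedge\omega^{m-2}$ by parts and finds the Levi form on the boundary, is not new.
For compact $K$ it goes back to Grauert--Riemenschneider \cite{GR}.
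Wang \cite{Wa} used such a formula to show that a compact K\"ahler domain has connected boundary if the trace of its Levi form is positive.
The cutoff argument is that of Gaffney \cite{Ga}; see Li \cite{Li} and Napier--Ramachandran \cite{NR} for its use on the ends of K\"ahler manifolds.

The closest earlier work is Weber's later paper \cite[Section 2]{W2}, which combines this computation with a cutoff when $m=2$.
There the boundary term is evaluated by making $h$ a defining function with the Hopf lemma and computing with the Hodge star.
The topological conclusions, stated for finite $\pi_1(L)$, again come from a collar and the open mapping theorem.
Our proof is shorter at both points.
The boundary term is handled in any dimension by the identity $a\eta\wedge d(a\eta)=a^2\eta\wedge d\eta$, and all the Betti number bounds follow from Green's formula, in the form of Lemma \ref{LemPeriods}.
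For plane domains that lemma is the classical positivity of the period matrix of the harmonic measures \cite[Chapter I]{Ne}.

\medskip
{\bf Remark.}
Completeness cannot be omitted, even under the other hypotheses of \cite{W1}.
Join the inner spheres of two disjoint spherical shells in $\mathbb{C}^2$ by an immersed $1$-handle, pull back the flat structure, and delete all of the boundary except the two outer spheres.
The result is a connected K\"ahler manifold whose boundary is two strongly pseudoconvex $3$-spheres.

\medskip
{\bf Organization.}
Section \ref{SecEnds} constructs the functions $h_i$, using only the Riemannian metric.
Section \ref{SecKahler} contains the two applications of Stokes' theorem, followed by the proofs of Proposition \ref{PropMain} and Theorems \ref{ThmManifold} and \ref{ThmBoundary}.

\section{Harmonic functions and non-parabolic ends} \label{SecEnds}

From now on $(*)$ holds and $l\ge1$.
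We write $\|\cdot\|$ for the norm of $L^2(K)$.
Compact subsets of $K$ may meet $\partial K$, and local function spaces are understood accordingly.
Besides the Rellich and trace theorems, we use two textbook facts about the Laplacian.
\begin{itemize}
\item[(R)] If $h\in W^{1,2}_{loc}(K)$ is weakly harmonic in the interior and has locally constant boundary values, then $h$ is smooth up to the boundary \cite[Sections 8.3--8.4]{GT}.
\item[(H)] If a non-constant harmonic function $h\in C^\infty(K)$ attains its maximum at $x\in\partial K$, then $dh\ne0$ at $x$ \cite[Lemma 3.4 and Theorem 3.5]{GT}.
\end{itemize}

\begin{lemma} \label{LemDirichlet}
For each $i$ there is a smooth harmonic function $h_i:K\to[0,1]$ with $h_i=\delta_{ij}$ on $L_j$ and $\|dh_i\|<\infty$.
Moreover there are compactly supported Lipschitz functions $w_k$, with the same boundary values, such that
\[
w_k\to h_i\ \text{ in }L^2_{loc}(K),\qquad \|dw_k-dh_i\|\to0 .
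\]
\end{lemma}
\Pf Let $\mathcal{A}$ be the affine space of compactly supported Lipschitz functions equal to $\delta_{ij}$ on each $L_j$.
It is non-empty, since $L_i$ is compact and $\partial K\setminus L_i$ is closed.
Choose $w_k\in\mathcal{A}$ with $\|dw_k\|^2\to E=\inf_{\mathcal{A}}\|dw\|^2$.
After truncation we may assume $0\le w_k\le1$.
Since $\frac12(w_k+w_{k'})\in\mathcal{A}$, the parallelogram law gives
\[
\|dw_k-dw_{k'}\|^2\;\le\;2\|dw_k\|^2+2\|dw_{k'}\|^2-4E\;\longrightarrow\;0 .
\]
By Rellich's theorem a subsequence converges in $L^2_{loc}$ to some $h_i:K\to[0,1]$, and then $\|dw_k-dh_i\|\to0$.
Thus $\|dh_i\|^2=E$, and $h_i$ has the same boundary values as the $w_k$.
If $\phi$ is smooth with compact support in the interior, then $w_k+\phi\in\mathcal{A}$, so $\|dh_i+d\phi\|^2\ge\|dh_i\|^2$.
Hence $h_i$ is weakly harmonic, and (R) applies. \qed

\medskip
Let $V$ be the space of finite real linear combinations $h=\sum c_ih_i$.
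Such an $h$ equals $c_j$ on $L_j$, so the $h_i$ are a basis of $V$.
By linearity, every $h\in V$ has an approximating sequence $w_k$ as in Lemma \ref{LemDirichlet}.

As in \cite[Section 2]{W1}, an end is a connected unbounded set $M\subset K$ with non-empty compact boundary $\partial M$.
Its capacity is the infimum of $\int_M|d\varphi|^2$ over compactly supported Lipschitz functions $\varphi$ equal to $1$ on $\partial M$.
It is non-parabolic if its capacity is positive.

\begin{lemma} \label{LemConstants}
If $n\ge1$, then $V$ contains no non-zero constant.
\end{lemma}
\Pf Suppose $1\in V$, with approximating sequence $w_k$, so that $w_k\to1$ in $L^2_{loc}$ and $\|dw_k\|\to0$.
Given an end $M$, fix $\psi\in C^\infty_c(K)$ with $\psi=1$ on $\partial M$.
The functions $\varphi_k=\psi+(1-\psi)w_k$ have compact support and equal $1$ on $\partial M$, and
\[
d\varphi_k\;=\;(1-w_k)\,d\psi+(1-\psi)\,dw_k\;\longrightarrow\;0\quad\text{in }L^2(K).
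\]
So every end has capacity zero. \qed

\section{Pluriharmonic functions and their boundary periods} \label{SecKahler}

With $dv$ the volume form, real functions $u,w$ on a K\"ahler manifold satisfy
\begin{equation} \label{EqnBasic}
\begin{aligned}
dw\wedge d^cu\wedge\omega^{m-1}&=(m-1)!\,\langle dw,du\rangle\,dv,\\
dd^cu\wedge\omega^{m-1}&=(m-1)!\,\triangle u\,dv .
\end{aligned}
\end{equation}

\begin{proposition} \label{PropPluri}
Every $h\in V$ is pluriharmonic.
\end{proposition}
\Pf For $m=1$ this follows from (\ref{EqnBasic}), so let $m\ge2$.
Put $\sigma=dd^ch$ and $\beta=d^ch\wedge\sigma\wedge\omega^{m-2}$.
The eigenvalues $\lambda_j$ of $\sigma$ with respect to $\omega$ sum to $\triangle h=0$.
Diagonalizing $\sigma$ at a point therefore gives
\begin{equation} \label{EqnInterior}
d\beta\;=\;\sigma^2\wedge\omega^{m-2}\;=\;(m-2)!\sum_{j\ne k}\lambda_j\lambda_k\,dv\;=\;-(m-2)!\,|\sigma|^2\,dv .
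\end{equation}

Next, $\beta$ restricts to a non-negative form on each boundary component $L$.
Let $f$ be a defining function, and let $\eta$ be the pullback of $d^cf$ to $L$.
As $h$ is constant on $L$, we have $dh=a\,df$ at the points of $L$, for some $a\in C^\infty(L)$.
So $d^ch$ pulls back to $a\eta$, and $\beta$ pulls back to
\[
a\eta\wedge d(a\eta)\wedge\omega^{m-2}\;=\;a^2\,\eta\wedge d\eta\wedge\omega^{m-2}.
\]
This is non-negative for the boundary orientation, because $df$ points outward and, along $L$,
\[
df\wedge d^cf\wedge dd^cf\wedge\omega^{m-2}\;=\;(m-2)!\,|df|^2\,\mathrm{tr}(\text{Levi form})\,dv\;\ge\;0 .
\]

Let $r$ be the distance from a fixed point, and put $\zeta=\max\{0,1-r/R\}$.
Then $|d\zeta|\le1/R$, and $\zeta$ has compact support by completeness.
Stokes' theorem gives $\int_Kd(\zeta^2\beta)=\int_{\partial K}\zeta^2\beta\ge0$.
By (\ref{EqnInterior}) and the Cauchy--Schwarz inequality,
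\[
(m-2)!\,\|\zeta\sigma\|^2\;\le\;2\int_K\zeta\,d\zeta\wedge\beta\;\le\;\frac{C}{R}\,\|dh\|\,\|\zeta\sigma\| ,
\]
where $C$ depends only on $m$.
Hence $\|\zeta\sigma\|\le C\|dh\|/R$.
Since $\zeta\nearrow1$ as $R\to\infty$, we conclude that $\sigma=0$. \qed

\begin{lemma} \label{LemPeriods}
If $h=\sum c_jh_j\in V$, then
\begin{equation} \label{EqnPeriods}
(m-1)!\,\|dh\|^2\;=\;\sum_jc_j\int_{L_j}d^ch\wedge\omega^{m-1}.
\end{equation}
\end{lemma}
\Pf The form $d^ch\wedge\omega^{m-1}$ is closed, and the approximating functions $w_k$ have compact support and equal $c_j$ on $L_j$.
So (\ref{EqnBasic}) and Stokes' theorem give
\[
(m-1)!\int_K\langle dw_k,dh\rangle\,dv\;=\;\int_Kd\big(w_k\,d^ch\wedge\omega^{m-1}\big)\;=\;\sum_jc_j\int_{L_j}d^ch\wedge\omega^{m-1}.
\]
Now let $k\to\infty$. \qed

\medskip
\noindent\underline{\sl Proof of Proposition \ref{PropMain}}\;\;
The functions $h_i$ of Lemma \ref{LemDirichlet} are pluriharmonic by Proposition \ref{PropPluri}.
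They are non-constant by their boundary values if $l\ge2$, and by Lemma \ref{LemConstants} if $n\ge1$. \qed

\medskip
\noindent\underline{\sl Proof of Theorem \ref{ThmManifold}}\;\;
If $n\ge1$ let $W=V$, and if $n=0$ let $W=\{h\in V: h=0\text{ on }L_1\}$.
Then $W$ has dimension $l$ or $l-1$ respectively, and contains no non-zero constant.
For $0\le p\le m-1$, Proposition \ref{PropPluri} gives a linear map
\[
W\longrightarrow H^{2p+1}(K),\qquad h\longmapsto[\,d^ch\wedge\omega^p\,].
\]
If $h$ is in the kernel, then $d^ch\wedge\omega^{m-1}$ is exact, so its integral over each closed manifold $L_j$ vanishes.
By (\ref{EqnPeriods}), $h$ is constant, and so $h=0$.
This proves the bounds on the odd Betti numbers.

The group $H^{1,0}(K)$ is the space of holomorphic $1$-forms, and it contains $\partial h$ for each $h\in W$.
Suppose $u,u'\in W$ and $\partial u+\sqrt{-1}\,\partial u'=0$.
Since $2\partial=d+\sqrt{-1}\,d^c$, this says $d^cu'=du$ and $d^cu=-du'$.
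By the case $p=0$ above, $u=u'=0$.
So $\partial$ embeds $W\otimes\mathbb{C}$ in $H^{1,0}(K)$. \qed

\medskip
\noindent\underline{\sl Proof of Theorem \ref{ThmBoundary}}\;\;
By Proposition \ref{PropMain}, $h_i$ is non-constant and attains its maximum at every point of $L_i$.
By (H), $h_i-1$ is a defining function for $L_i$.
It is pluriharmonic, so $L_i$ is Levi-flat.
For $h=h_i$, formula (\ref{EqnPeriods}) reads
\[
\int_{L_i}d^ch_i\wedge\omega^{m-1}\;=\;(m-1)!\,\|dh_i\|^2\;>\;0 .
\]
Thus $[d^ch_i]\cup[\omega]^{m-1}\ne0$ in the cohomology of $L_i$.
Its factors $[\omega]^p$ and $[d^ch_i]\cup[\omega]^p$, for $0\le p\le m-1$, are then non-zero, and there is one in each degree from $0$ to $2m-1$. \qed

\end{document}
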